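\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\relrk}{\mathrm{relrk}}
\newcommand{\imb}{\mathrm{imb}}

\title{An Average-Case Depth-Hierarchy Theorem for Probabilistic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how well a probabilistic circuit (sum-product network) can be \emph{approximated} by one with fewer layers, or by one that is a tree.

For every $\Delta\ge1$ and every size bound $s\le 2^{n^{1/\Delta}/C}$, we give an explicit distribution on $n$ bits that has a probabilistic formula of product-depth $\Delta+1$ and size $O(n^2)$, but whose overlap with every circuit of product-depth $\Delta$ and size $s$ is at most $2^{-n/(C^\Delta\log^{\Delta-1}s)}$. Here $C$ is an absolute constant. At constant depth and polynomial size, removing one layer therefore costs $n/\mathrm{polylog}(n)$ bits of log-likelihood. For constant $\Delta$ the exponent is optimal up to a polylogarithmic factor.

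We also give a distribution with a circuit of size $n^{1+o(1)}$ on which polynomial-size trees of any depth lose $n^{1-o(1)}$ bits. Both lower bounds allow the approximator to use unbounded complex weights, squares and sums of squares.

The hierarchy of Martens and Medabalimi (2014), and the multilinear hierarchy of Chillara, Engels, Limaye and Srinivasan (FOCS 2018), concern exact computation. Under approximation, only the first two levels had been separated, as far as we know.
\end{abstract}

\section{Introduction}

Our subject is the expressive power of \emph{probabilistic circuits}, also called sum-product networks~\cite{PD}. Such a circuit builds a distribution on $\{0,1\}^n$ from distributions on single bits by taking mixtures, and by taking products over disjoint sets of variables. These models are attractive because every marginal can be computed in one pass over the circuit.

Besides its \emph{size}, two features of a circuit matter here. One is its \emph{product-depth}, the number of layers of products. The other is whether it reuses subcircuits or is a tree, that is, a \emph{formula}. Many structure-learning algorithms produce trees~\cite{YZ}.

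Both features are known to help in exact computation. Martens and Medabalimi~\cite{MM} showed, using lower bounds for multilinear circuits, that each additional layer enlarges the class of distributions with small circuits. A statistical model, however, only needs to be close to its target, and an exact lower bound allows a small shallow circuit to be extremely close. As Cohen, Sharir and Shashua~\cite{CSS} point out, the depth separations of~\cite{MM} cover approximation only at the lowest level. So the question is whether each layer still helps when approximation is allowed, and if so, by how much.

We answer this for every depth. We measure overlap by the Bhattacharyya coefficient $\BC(P,Q)=\sum_x\sqrt{P(x)Q(x)}$. With logarithms to base two,
\[
d_{\mathrm{TV}}(P,Q)\ge 1-\BC(P,Q),\qquad \KL(P\|Q)\ge 2\log(1/\BC(P,Q)).
\]
Our lower bounds hold for a class of approximators that we call \emph{models} (Section~\ref{sec:models}). It contains probabilistic circuits, circuits with negative or complex weights, and sums of squares of such circuits~\cite{LMV}.

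\begin{theorem}\label{thm:depth}
There is a constant $C$ such that the following holds whenever $\Delta\ge1$, $s\ge2$ and $n\ge(C\log s)^\Delta$. There is an explicit distribution $P$ on $\{0,1\}^n$, computed by a probabilistic formula of product-depth $\Delta+1$ and size $O(n^2)$, such that every model $Q$ of product-depth at most $\Delta$ and size at most $s$ satisfies
\[
\BC(P,Q)\le 2^{-n/(C^\Delta\log^{\Delta-1}s)}.
\]
\end{theorem}

The distribution depends on $s$, and two choices are of particular interest. Taking $s$ as large as allowed, models of size $2^{\Omega(n^{1/\Delta})}$ stay at total variation distance $1-2^{-\Omega(n^{1/\Delta})}$, for all $\Delta$ up to $\log n/\log C$. Taking $\Delta$ constant and $s=n^{\log\log n}$, every polynomial-size model has $\KL(P\|Q)\ge n/(\log n)^{\Delta-1+o(1)}$. For comparison, the uniform distribution always achieves $\KL\le n$.

We prove a similar statement for trees, with no restriction on their depth.

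\begin{theorem}\label{thm:tree}
There is a constant $C$ such that the following holds whenever $2\le n\le s$ and $2^{C\sqrt{\log s}}\le n$. There is an explicit distribution $P$ on $\{0,1\}^n$, computed by a probabilistic circuit of size at most $n\,2^{C\sqrt{\log s}}$, such that every tree model $Q$ of size at most $s$ satisfies
\[
\BC(P,Q)\le 2^{-n/2^{C\sqrt{\log s}}}.
\]
\end{theorem}

Here $s$ can be as large as $n^{\Omega(\log n)}$, while trees of size $n^{O(\log n)}$ suffice for exact computation~\cite{YZ}. Both theorems have versions for Boolean functions under the uniform distribution (Corollary~\ref{cor:bool}). Section~\ref{sec:tight} discusses the tightness of Theorem~\ref{thm:depth}.

\subsection{Related Work}

Delalleau and Bengio~\cite{DB} gave the first exact depth separations for sum-product networks. The hierarchy of~\cite{MM} rests on the superpolynomial multilinear hierarchy of Raz and Yehudayoff~\cite{RY}. Chillara, Engels, Limaye and Srinivasan~\cite{CELS} improved the latter to $\exp(n^{\Omega(1/\Delta)})$ for $\Delta=o(\log n/\log\log n)$. That is the closest earlier result to Theorem~\ref{thm:depth}, and it too concerns exact computation.

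Raz~\cite{Raz06} and Dvir, Malod, Perifel and Yehudayoff~\cite{DMPY} separated multilinear formulas from circuits and from branching programs, respectively. For probabilistic circuits see~\cite{MM,YZ}. Yin and Zhao~\cite{YZ} prove a lower bound for trees of depth $o(\log n)$ and ask whether deeper trees can be smaller than their $n^{O(\log n)}$ construction. All these results are for exact computation.

There are inapproximability results of other kinds. Martens and Medabalimi~\cite{MM} give a distribution that no small probabilistic circuit approximates, at any depth. Leland and Choi~\cite{LC} treat deterministic circuits. Aaronson~\cite{Aar} uses approximate rank to show that certain quantum states need trees of size $n^{\Omega(\log n)}$ even approximately.

Robust hierarchies are known for Boolean circuits~\cite{HRST} and, recently, for ReLU networks~\cite{Saf}. The bound in Theorem~\ref{thm:depth} has the form of H\aa stad's correlation bound for parity~\cite{Has}, although our target needs only one more layer than the approximator.

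\subsection{Proof Outline}

\subsubsection{The hard distributions}
Some of the variables are uniformly random \emph{selectors}, which determine a matching on the other variables. Matched variables are equal, and everything else is uniform. After fixing all unmatched variables, the distribution is a scaled identity matrix, with one endpoint of each pair indexing rows and the other columns. A matrix whose rank is a $\delta$ fraction of its dimension has overlap at most $\sqrt\delta$ with the identity (Lemma~\ref{lem:transfer}). It therefore suffices to bound the expected \emph{relative rank} of the approximator, a measure from~\cite{Raz09,RY}.

An exact lower bound needs this quantity only to be less than $1$. We need it to be nearly $2^{-n}$, so rank must be lost almost everywhere in the circuit simultaneously.

\subsubsection{Circuits of small depth}
We arrange the variables in nested blocks. Each block either matches one random pair or passes the decision to its sub-blocks. This recursive choice, and the use of odd numbers of matched variables to lose rank, are from~\cite{CELS}.

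Consider a product computed by the circuit. If its factors cut the current blocks into small pieces, then the random pairs make many factors odd, which we prove by a Fourier calculation. Otherwise much of the product lies in large factors, and there are at most a constant number of these per block on average. We expand \emph{all} of them and descend one level. This costs a factor $s^{O(1)}$ per block, which is repaid because each block has a large multiple of $\log s$ sub-blocks.

\subsubsection{Trees}
As in~\cite{DMPY}, we use a random matching that cuts every large set in many places, together with a random orientation of its pairs. Our matching is a chain of independent local choices. This lets us unbalance almost linearly many sets at once.

\paragraph{Organization.} Section~\ref{sec:prelim} has definitions and standard tools, and Section~\ref{sec:hard} constructs the distributions. Section~\ref{sec:main} derives the main results from two technical theorems, which are proved in Sections~\ref{sec:pfdepth} and~\ref{sec:pftree}. We do not optimize constants.

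\section{Preliminaries}\label{sec:prelim}

\subsection{Circuits and models}\label{sec:models}

All variables are Boolean. A \emph{circuit} is a directed acyclic graph with one output. Each leaf is a complex constant or a complex-valued function of one variable. A sum gate takes a complex linear combination of its children, and a product gate multiplies them. The \emph{scope} of a gate is the set of variables at the leaves below it. We always require the children of a product gate to have disjoint scopes. Such circuits are called decomposable, or syntactically multilinear.

The \emph{size} is the number of gates and edges. The \emph{product-depth} is the largest number of product gates on a path. A \emph{formula} is a circuit whose graph is a tree. A circuit is \emph{smooth} if the children of each sum gate have the same scope. It is \emph{probabilistic} if it is smooth and all its weights and leaf values are nonnegative reals. To \emph{pad} a gate with a variable is to multiply it by the leaf on that variable that is identically $1$.

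A \emph{model} of size $s$ is a distribution
\[
Q(x)\ \propto\ \sum_i|f_i(x)|^{p_i},\qquad p_i\in\{1,2\},
\]
where the $f_i$ are computed by circuits whose sizes sum to at most $s$. Its product-depth is the largest product-depth of these circuits. It is a \emph{tree model} if they are all formulas.

\subsection{Matching schemes and relative rank}

A \emph{scheme} on $n$ variables divides them into \emph{selectors} and a set $D$ of \emph{data variables}. It assigns to each setting $\sigma$ of the selectors a matching $M(\sigma)$ on $D$, not necessarily perfect. For a symmetric function $\gamma$ of two bits, let
\[
F_\gamma(\sigma,x)=\prod_{\{a,b\}\in M(\sigma)}\gamma(x_a,x_b).
\]
The \emph{distribution} of the scheme is $P=2^{-n}F_\gamma$ for $\gamma(y,z)=2[y=z]$, where brackets denote indicators. Its \emph{function} is $F=F_\gamma$ for $\gamma(y,z)=(-1)^{yz}$.

Choose $\sigma$ uniformly. Then \emph{orient} each pair of $M(\sigma)$ independently and uniformly, by putting one endpoint in a set $Y$ and the other in a set $Z$. Probabilities and expectations refer to this experiment unless we say otherwise. For $A\subseteq D$ let $\imb(A)=|A\cap Y|-|A\cap Z|$.

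Let $g$ be a function of the selectors and the variables in $A$. After fixing $\sigma$ and the unmatched data variables, $g$ is a matrix whose rows are the assignments to $A\cap Y$ and whose columns are the assignments to $A\cap Z$. Let $r$ be the largest rank of this matrix over all values of the unmatched variables, and define the random variable
\[
\relrk(g,A)=r\cdot 2^{-|A\cap(Y\cup Z)|/2}.
\]
Finally, let $\rho(f)=\E[\relrk(f,D)]$. The following facts are standard~\cite{RY}.

\begin{proposition}\label{prop:rk}
For every $\sigma$ and every orientation:
\begin{enumerate}
\item $\relrk(g,A)\le2^{-|\imb(A)|/2}\le1$.
\item $\relrk(\alpha g+\beta h,A)\le\relrk(g,A)+\relrk(h,A)$ for scalars $\alpha,\beta$.
\item $\relrk(gh,A\cup B)\le\relrk(g,A)\,\relrk(h,B)$ if $A\cap B=\emptyset$.
\item If $g$ has product-depth $0$, then its matrix has rank at most $2$.
\end{enumerate}
\end{proposition}

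\begin{proof}
Rank is at most the smaller dimension, is subadditive, and is multiplicative under Kronecker products. A function of product-depth $0$ is a function of the row plus a function of the column.
\end{proof}

\subsection{Some structural lemmas}

The following decompositions are standard (see~\cite{SY,KOS}); we prove the versions we need. Fix a set $U$ of variables. The \emph{weight} of a gate is the number of variables of $U$ in its scope. Call a circuit \emph{normal} if it is smooth and its product gates have at most two children.

\begin{lemma}\label{lem:split}
Let $f$ have a normal circuit of size $s$ and weight $k\ge2$. Then $f=\sum_{g\in\mathcal G}g\cdot f_g$, where $\mathcal G$ is a set of gates with weights in $(k/3,2k/3]$, and $f_g$ has a normal circuit of size at most $s$ on the rest of the scope of $f$. If the circuit is probabilistic, or a formula, then so are those for the $f_g$. In a formula, the subtrees at the gates of $\mathcal G$ are disjoint.
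\end{lemma}

\begin{proof}
Call a gate \emph{big} if its weight exceeds $2k/3$. The output is big, no leaf is big, and the children of a big sum gate are big. At each big product gate, designate a child of largest weight. The other child is not big. Let $\mathcal G$ consist of the designated children that are not big. Their weights exceed $k/3$.

Wherever $g\in\mathcal G$ is used as a designated child, replace it by a formal variable $y_g$. Every big gate now computes a linear form in the $y_g$. Let $f_g$ be the coefficient of $y_g$ at the output. To compute it, set $y_g=1$, set the other formal variables to $0$, and delete the big gates not above $y_g$ together with all unused gates. Every remaining big gate loses exactly the scope of $g$, so the circuit stays normal. In a formula each $g\in\mathcal G$ has a big parent, so none lies below another.
\end{proof}

\begin{corollary}\label{cor:split}
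If also $k>B\ge2$, then $f$ is a sum of at most $s^{3k/B}$ products. The factors of each product partition the scope of $f$, have weights in $(B/3,B]$, and have normal circuits of size at most $s$. These are probabilistic, or formulas, if the original circuit is.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:split} repeatedly to any factor of weight more than $B$. Every factor produced has weight more than $B/3$. So each final product arises from fewer than $3k/B$ applications, each of which has at most $s$ terms.
\end{proof}

\subsection{Probabilistic estimates}

We use the Chernoff bound in the form $\Pr[X\le\E[X]/2]\le e^{-\E[X]/8}$, for a sum $X$ of independent random variables with values in $[0,1]$. We also use the fact that a sum of $N$ independent uniform signs takes any one value with probability at most $N^{-1/2}$.

\section{The hard distributions and their properties}\label{sec:hard}

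\subsection{The nested scheme}

The parameters are $\Delta,T\ge1$ and a power of two $m\ge32$. Take $T$ complete $m$-ary trees, with roots at level $\Delta-1$ and leaves at level $0$. Each leaf has $128$ data variables of its own. For a node $v$ at level $j$, let $D_v$ be the set of data variables below it, so that $|D_v|=b_j:=128m^j$. Let $a_v$ be the first variable of $D_v$.

The selectors of $v$ are a \emph{mode} bit $r_v$ and $\log b_j$ bits naming a variable $u_v\in D_v$. Define a matching $M_v$ on $D_v$ as follows.
\begin{itemize}
\item If $r_v=0$, then $M_v$ is the single pair $\{a_v,u_v\}$, or is empty if $u_v=a_v$.
\item If $r_v=1$ and $j\ge1$, then $M_v$ is the union of the matchings of the children of $v$.
\item If $r_v=1$ and $j=0$, then $M_v$ is a fixed perfect matching of $D_v$.
\end{itemize}
The matching $M(\sigma)$ is the union of the matchings of the roots. Since $\sum_i(1+\log b_i)/b_i<1$, a subtree at level $j$ has at most $2b_j$ variables, selectors included. For any $n\ge2Tb_{\Delta-1}$ we bring the number of variables up to $n$ by adding selectors that are ignored.

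\begin{proposition}\label{prop:nested}
For the nested scheme, $F_\gamma$ has a smooth formula of product-depth $\Delta+1$ and size $O(nm^{\Delta-1})$. It is probabilistic if $\gamma\ge0$.
\end{proposition}

\begin{proof}
Let $\Phi_v$ be the product of $\gamma$ over $M_v$. At level $0$ it depends on a constant number of variables, so its table is a sum of products of constant size. At level $j\ge1$,
\[
\Phi_v=\sum_{u\in D_v}[r_v=0][u_v=u]\,\gamma(x_{a_v},x_u)\ +\ [r_v=1]\prod_{w\text{ child of }v}\Phi_w,
\]
where the factor $\gamma$ is omitted for $u=a_v$. Expand each $\gamma$ into four weighted products of leaves, and pad every product to the full scope. This adds one product layer and $O(b_j^2)$ to the size. So $\Phi_v$ has product-depth $j+1$. A final product combines the roots and the ignored selectors. The total size is $O(n+Tb_{\Delta-1}^2)$.
\end{proof}

\subsection{The chain scheme}

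The parameters are $T\ge1$ and a power of two $q\ge32$. The data variables form \emph{zones} $U_1,\dots,U_T$ and \emph{cores} $V_0,\dots,V_T$. Here $U_t=\{u_{t,1},\dots,u_{t,q}\}$, and each core is a copy of the field $\mathbb F_{2q}=\{e_1,\dots,e_{2q}\}$.

The selectors specify a number $h_t\in\{1,\dots,q\}$ for each zone and two field elements $\alpha_t,\beta_t$ for each core. Let $\pi_t$ be the permutation $e\mapsto\alpha_te+\beta_t$ of $V_t$, with $\alpha_t$ read as $1$ when it is $0$. We match $u_{t,i}$ with
\[
\pi_{t-1}(e_{q+i})\in V_{t-1}\quad\text{if }i\le h_t,\qquad\qquad \pi_t(e_i)\in V_t\quad\text{if }i>h_t.
\]
This is a matching. The pairs of zone $t$ depend only on $h_t,\pi_{t-1},\pi_t$, so zones whose indices have the same parity are mutually independent. There are at most $4q(T+1)$ variables, and we again add ignored selectors to reach $n$.

\begin{proposition}\label{prop:chain}
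For the chain scheme, $F_\gamma$ has a smooth circuit of size $O(nq^4)$. It is probabilistic if $\gamma\ge0$.
\end{proposition}

\begin{proof}
Let $W_t^{h,h'}$ be the product of $\gamma$ over the pairs that meet $V_t$ when $h_t=h$ and $h_{t+1}=h'$. Its scope consists of $V_t$, the bits of $\alpha_t$ and $\beta_t$, the $u_{t,i}$ with $i>h$, and the $u_{t+1,i}$ with $i\le h'$. The index $h$ is absent for $t=0$, and $h'$ is absent for $t=T$. Summing over the values of $(\alpha_t,\beta_t)$ and padding gives a smooth formula of size $O(q^3)$ for it. Put
\[
\Phi_0^{h'}=W_0^{h'},\qquad \Phi_t^{h'}=\sum_h[h_t=h]\,\Phi_{t-1}^{h}\,W_t^{h,h'}.
\]
The factors in each term have disjoint scopes, whose union does not depend on $h$. We have $F_\gamma=\Phi_T$, and the size is $O(n+Tq^5)$.
\end{proof}

\subsection{From rank to approximation}

\begin{lemma}\label{lem:transfer}
Let $P$ and $F$ be the distribution and the function of any scheme.
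\begin{enumerate}
\item If $Q\propto\sum_i|f_i|^{p_i}$ with $p_i\in\{1,2\}$, then $\BC(P,Q)^2\le\sum_i\rho(f_i)$.
\item For every $f$ and uniform $x\in\{0,1\}^n$, we have $|\E_x[F(x)f(x)]|^2\le\rho(f)\,\E_x[|f(x)|^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that an $N\times N$ matrix $G$ of rank $r$ satisfies
\begin{equation}\label{eq:diag}
\sum_a|G_{aa}|^{p/2}\le\Big(r\sum_{a,b}|G_{ab}|^p\Big)^{1/2}\qquad(p=1,2).
\end{equation}
Let $d_a=\sum_b|G_{ab}|^p$. By Cauchy--Schwarz it suffices to show that $\sum_a|G_{aa}|^p/d_a\le r$, where the sum is over nonzero rows.

For $p=2$, let $\Pi$ be the orthogonal projection onto the span of the rows, and let $\mathbf e_a$ be the $a$th unit vector. Then $|G_{aa}|^2\le d_a\|\Pi\mathbf e_a\|^2$, and $\sum_a\|\Pi\mathbf e_a\|^2=r$. For $p=1$, multiply each nonzero row by a scalar of modulus $1/d_a$ that makes its diagonal entry nonnegative. The new matrix has at most $r$ nonzero eigenvalues. Each has modulus at most $1$, since the rows have $\ell_1$ norm at most $1$. So its trace is at most $r$. This proves~\eqref{eq:diag}.

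A \emph{cell} is a set of inputs obtained by fixing $\sigma$ and all data variables unmatched in $M(\sigma)$. The cells partition $\{0,1\}^n$. Any orientation identifies a cell $\Gamma$ with the positions of an $N\times N$ matrix, with rows and columns both indexed by $\{0,1\}^{M(\sigma)}$. On this cell, $P$ has total mass $2^{-n}|\Gamma|$, spread evenly over the diagonal, and $F$ is a Hadamard matrix.

Given $f$, use for each $\sigma$ an orientation that minimizes $\relrk(f,D)$. Let $\delta_\Gamma$ be the rank of $f$ on $\Gamma$ divided by $N$. Then $\sum_\Gamma2^{-n}|\Gamma|\delta_\Gamma\le\rho(f)$. By~\eqref{eq:diag} and Cauchy--Schwarz,
\[
\sum_x\sqrt{P(x)|f(x)|^p}\le\sum_\Gamma\Big(2^{-n}|\Gamma|\delta_\Gamma\sum_{x\in\Gamma}|f(x)|^p\Big)^{1/2}\le\Big(\rho(f)\sum_x|f(x)|^p\Big)^{1/2}.
\]
For item 1, rescale the $f_i$ so that $Q=\sum_i|f_i|^{p_i}$. Then use $\sqrt Q\le\sum_i|f_i|^{p_i/2}$, the last display, and Cauchy--Schwarz over $i$.

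For item 2, a Hadamard matrix has operator norm $\sqrt N$, and a matrix of rank $r$ has trace norm at most $\sqrt r$ times its Frobenius norm. Hence
\[
\Big|\sum_{x\in\Gamma}F(x)f(x)\Big|\le\Big(|\Gamma|\delta_\Gamma\sum_{x\in\Gamma}|f(x)|^2\Big)^{1/2}.
\]
Sum over the cells and apply Cauchy--Schwarz.
\end{proof}

\section{The Main Results}\label{sec:main}

\subsection{The depth hierarchy}

The induction needs a statement about products whose scope may be any part of the nested scheme. Fix a level $j$ and the selectors of all nodes above that level. A node at level $j$ is \emph{active} if all its proper ancestors have mode $1$. For $A\subseteq D$ define
\[
w_v(A)=|A\cap D_v|/b_j,\qquad w(A)=\sum_{v\text{ active}}w_v(A).
\]
We call $w(A)$ the \emph{mass} of $A$ at level $j$.

\begin{theorem}\label{thm:techdepth}
Let $c=1/500$, $m\ge32$, $s\le e^{cm/64}$ and $0\le j\le\Delta-1$. In the nested scheme, fix the selectors above level $j$ arbitrarily. Let $A_1,\dots,A_t\subseteq D$ be disjoint, with union $A$. Suppose each $g_i$ has a circuit of size at most $s$ and product-depth at most $j$ whose data variables lie in $A_i$. Then, over the remaining randomness,
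\[
\E[\relrk(g_1\cdots g_t,A)]\le2e^{-c\,w(A)}.
\]
\end{theorem}

We will use the following \emph{expansion} twice. Let $g$ have a circuit of size $s'$ and product-depth at most $j$, where $j\ge1$, with data variables in $A$. Expanding the sum gates at the top writes $g$ as a linear combination of at most $s'$ product gates and leaves. Each of these is a product of functions of product-depth at most $j-1$ and size at most $s'$, with disjoint sets of data variables. We enlarge one of the sets so that together they partition $A$.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $m$ be the least power of two that is at least $(64/c)\ln s$, so that $32\le m=O(\log s)$. Let $T=\lfloor n/(256m^{\Delta-1})\rfloor$. If $C$ is large enough, then $n\ge(C\log s)^\Delta$ gives
\[
T\ge n/(512m^{\Delta-1})\qquad\text{and}\qquad cT/2\ge\ln(2s).
\]
Let $P$ be the distribution of the nested scheme. Proposition~\ref{prop:nested} gives the upper bound.

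Let $f$ have product-depth at most $\Delta$ and size $s'\le s$. Expand it, and apply Theorem~\ref{thm:techdepth} to each term with $j=\Delta-1$ and $A=D$. All roots are active, so $w(D)=T$ and $\rho(f)\le2s'e^{-cT}$. By Lemma~\ref{lem:transfer}, every model $Q$ as in the theorem has
\[
\BC(P,Q)^2\le2se^{-cT}\le e^{-cT/2}.
\]
This is the claimed bound when $C$ is large enough.
\end{proof}

\subsection{Trees}

Let $U$ be the set of all zone variables of the chain scheme.

\begin{theorem}\label{thm:techtree}
Let $q$ exceed a suitable absolute constant and let $K\ge2$. In the chain scheme, let $A_1,\dots,A_K\subseteq D$ be disjoint sets with $|A_i\cap U|\ge q^2$. Then
\[
\E\Big[\prod_i2^{-|\imb(A_i)|/2}\Big]\le q^{-K/800}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Put $L=\lceil\sqrt{16000\log s}\,\rceil$, $q=2^L$, $B=q^4$, $T=\lfloor n/(4q)\rfloor-1$ and $k=|U|=Tq$. The hypotheses imply $n\ge2^{C^2}$. So if $C$ is large enough, then $n$ and $q$ are large and $k\ge n/8>B$. Let $P$ be the distribution of the chain scheme. Proposition~\ref{prop:chain} gives the upper bound.

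Let $f$ have a formula of size at most $s$. By padding and splitting product gates, it has a normal formula of size $O(ns)\le s^3$ whose scope is all variables. Measure weights with respect to $U$. Corollary~\ref{cor:split} writes $f$ as a sum of at most $s^{9k/B}$ products. Each has between $k/B$ and $3k/B$ factors, all of weight more than $B/3$.

Apply Lemma~\ref{lem:split} to one such factor, then to each resulting gate $g\in\mathcal G$, and so on for $L$ rounds. The cofactor $f_g$ split off in round $i$ has weight more than $B/3^{i+1}\ge q^2$. The resulting terms correspond to distinct gates of the factor's formula, so there are at most $s^3$ of them.

Doing this to all factors writes $f$ as a sum of at most $s^{18k/B}$ products, each with at least $Lk/B$ factors of weight at least $q^2$. By Proposition~\ref{prop:rk} and Theorem~\ref{thm:techtree},
\[
\rho(f)\le\big(s^{18}\,2^{-L^2/800}\big)^{k/B}\le s^{-2k/B}.
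\]
A tree model of size $s$ consists of at most $s$ formulas. Lemma~\ref{lem:transfer} now gives $\BC(P,Q)^2\le s^{-k/B}$, and hence $\BC(P,Q)\le2^{-n/(8q^4)}$.
\end{proof}

The same bounds on $\rho$, with item 2 of Lemma~\ref{lem:transfer}, give correlation bounds.

\begin{corollary}\label{cor:bool}
In either Theorem~\ref{thm:depth} or Theorem~\ref{thm:tree}, let $\varepsilon$ be the stated bound on $\BC$. There is an explicit $F:\{0,1\}^n\to\{-1,1\}$, computed by a circuit with the same graph as that of $P$, such that
\[
|\E_x[F(x)f(x)]|\le\varepsilon\cdot\E_x[|f(x)|^2]^{1/2}
\]
for every $f$ with a circuit of size $s$ and product-depth $\Delta$, or with a formula of size $s$, respectively.
\end{corollary}

\subsection{Tightness}\label{sec:tight}

For $\Delta\ge2$, condition the distribution of the nested scheme on all roots having mode $1$. The top two product layers then merge, and the overlap is $2^{-T/2}$. So our analysis of this distribution is tight up to a constant factor in the exponent. No other target with a small probabilistic circuit is much harder, as the following consequence of standard depth reduction (compare~\cite{KOS}) shows.

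\begin{proposition}\label{prop:upper}
Let $P$ have a probabilistic circuit of size $S\ge n$, of any depth, and let $\Delta,m\ge2$. Some probabilistic formula of product-depth at most $\Delta$ and size $S^{O(\Delta m)}$ computes a distribution $Q$ with $\BC(P,Q)\ge S^{-O(n/m^{\Delta-1})}$.
\end{proposition}

\begin{proof}
Make the circuit normal, at a constant-factor cost, and let $U$ contain all variables. A normal probabilistic circuit of size $O(S)$ on at most $m^j$ variables has an equivalent probabilistic formula of product-depth at most $j$ and size $S^{O(jm)}$. For $j=1$, use its table. For $j>1$, apply Corollary~\ref{cor:split} with $B=m^{j-1}$ if there are more than $B$ variables, and use induction.

Now let $B=m^{\Delta-1}$. If $n\le B$, take $Q=P$. Otherwise Corollary~\ref{cor:split} writes $P$ as a sum of $N=S^{O(n/B)}$ nonnegative products, whose factors we convert to product-depth $\Delta-1$. Let $Q$ be the product of largest total mass, normalized. Then $Q\le NP$ pointwise, so $\BC(P,Q)\ge N^{-1/2}$.
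\end{proof}

Let $\Delta\ge2$ be constant, let $S$ be polynomial in $n$, and let $s$ be at least a suitable polynomial in $n$. Taking $m=\Theta(\log s/\log n)$ gives size $s$ and overlap $2^{-O(n\log^\Delta n/\log^{\Delta-1}s)}$. The exponent in Theorem~\ref{thm:depth} is thus within a factor $O(\log^\Delta n)$ of the best possible.

\section{Proof of Theorem~\ref{thm:techdepth}}\label{sec:pfdepth}

We use induction on $j$. Write $\mu=w(A)$. We may assume that $e^{c\mu}\ge2$, since relative rank is at most $1$. Call an index $i$ \emph{light} if $w(A_i)\le1/4$, and \emph{heavy} otherwise. For a set $I$ of indices write $A_I=\bigcup_{i\in I}A_i$. One of the following holds.
\begin{itemize}
\item \textbf{Case 1:} The light sets have total mass at least $\mu/2$.
\item \textbf{Case 2:} The heavy sets have total mass at least $\mu/2$.
\end{itemize}
The induction hypothesis is needed only in Case 2 with $j\ge1$.

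\subsection{Case 1}

We first choose light sets that have substantial mass but do not fill up the blocks they meet. Given a set $I$ of light indices, call an active node $v$ \emph{safe} if $w_v(A_I)\le1/2$, and put $\kappa_i=\sum_{v\text{ safe}}w_v(A_i)$. For light $i$ we have $\kappa_i\le1/4$.

\begin{claim}
There is a set $I$ of light indices with $\sum_{i\in I}\kappa_i\ge\mu/32$.
\end{claim}

\begin{proof}
Put each light index in $I$ independently with probability $1/8$. Fix a light $i$ and an active $v$. The quantity $w_v(A_{I\setminus\{i\}})$ has mean at most $1/8$. So it is at most $1/4$ with probability at least $1/2$, independently of whether $i\in I$. In that event $v$ is safe. Hence $\Pr[i\in I\text{ and }v\text{ is safe}]\ge1/16$. Multiplying by $w_v(A_i)$ and summing over $i$ and $v$ shows that $\sum_{i\in I}\kappa_i$ has mean at least $\mu/32$.
\end{proof}

Fix such an $I$. Let $\xi_i\in\{0,1\}$ be the parity of the number of matched variables in $A_i$, so that $|\imb(A_i)|\ge\xi_i$. Let $S$ contain each element of $I$ independently with probability $\theta=(1-2^{-1/2})/2>1/7$. Since $1-2\theta=2^{-1/2}$, Proposition~\ref{prop:rk} gives
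\begin{equation}\label{eq:fourier}
\relrk(g_1\cdots g_t,A)\le\prod_{i\in I}2^{-\xi_i/2}=\E_S\Big[(-1)^{\sum_{i\in S}\xi_i}\Big].
\end{equation}

We now fix $S$ and average over the selectors. The matching consists of fixed pairs from higher levels, together with the matchings $M_v$ of the active nodes. The sign in~\eqref{eq:fourier} is therefore a fixed sign times $\prod_{v\text{ active}}\chi_v$, where $\chi_v$ is $-1$ raised to the number of variables of $A_S$ matched by $M_v$. The $\chi_v$ are independent.

If $r_v=0$, then $\chi_v=(-1)^{[a_v\in A_S]+[u_v\in A_S]}$, and this also holds when $u_v=a_v$. Its conditional mean is $\pm(1-2w_v(A_S))$. For safe $v$ we have $w_v(A_S)\le1/2$, and so
\[
|\E[\chi_v]|\le\tfrac12+\tfrac12\big(1-2w_v(A_S)\big)\le e^{-w_v(A_S)}.
\]
For the other active nodes we use $|\E[\chi_v]|\le1$. Substituting in~\eqref{eq:fourier}, and using $1-e^{-\kappa}\ge\kappa/2$ for $0\le\kappa\le1$,
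\[
\E[\relrk(g_1\cdots g_t,A)]\le\E_S\Big[e^{-\sum_{i\in S}\kappa_i}\Big]
=\prod_{i\in I}\big(1-\theta(1-e^{-\kappa_i})\big)\le e^{-\theta\mu/64}\le e^{-c\mu}.
\]

\subsection{Case 2}

Let $H$ be the set of heavy indices, so that $|H|\le4\mu$, and let $g=\prod_{i\in H}g_i$. By Proposition~\ref{prop:rk} it suffices to bound $\E[\relrk(g,A_H)]$.

Reveal the selectors at level $j$, and let
\[
\nu=\sum_{v\text{ active}}r_v\,w_v(A_H).
\]
The summands are independent and lie in $[0,1]$, and $\E[\nu]\ge\mu/4$. By the Chernoff bound, $\Pr[\nu<\mu/8]\le e^{-\mu/32}\le e^{-c\mu}$. It remains to show that, for any selectors at level $j$ with $\nu\ge\mu/8$, the conditional expectation of $\relrk(g,A_H)$ is at most $e^{-c\mu}$.

\paragraph{The base case $j=0$.} Every data variable of an active leaf with mode $1$ is matched. So $A_H$ has at least $128\nu\ge16\mu$ matched variables. The matrix of each $g_i$ has rank at most $2$, and therefore
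\[
\relrk(g,A_H)\le2^{|H|-8\mu}\le2^{-4\mu}\le e^{-c\mu}.
\]

\paragraph{The inductive case $j\ge1$.} Expand every $g_i$ with $i\in H$ and multiply out. This writes $g$ as a linear combination of at most $s^{4\mu}\le e^{cm\mu/16}$ products. Each of them satisfies the hypothesis of the theorem at level $j-1$, with sets whose union is $A_H$.

The active nodes at level $j-1$ are the children of the active nodes $v$ with $r_v=1$. As $b_j=mb_{j-1}$, the mass of $A_H$ at level $j-1$ is $m\nu\ge m\mu/8$. By subadditivity and the induction hypothesis, the conditional expectation is at most
\[
e^{cm\mu/16}\cdot2e^{-cm\mu/8}=2e^{-cm\mu/16}\le2e^{-2c\mu}\le e^{-c\mu}.
\]
The last two steps use $m\ge32$ and $e^{c\mu}\ge2$. This proves Theorem~\ref{thm:techdepth}. \qed

\section{Proof of Theorem~\ref{thm:techtree}}\label{sec:pftree}

A pair is \emph{cut} by $A_i$ if exactly one of its endpoints lies in $A_i$. Call $A_i$ \emph{rich} if it cuts at least $\sqrt q/4$ pairs of $M(\sigma)$. We first show that many sets are likely to be rich, and then use the orientation to unbalance them.

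\subsection{Many sets are rich}

\begin{claim}\label{clm:rich}
There are $K'\ge K/16$ indices $i$ with mutually independent events $\mathcal E_i$, determined by $\sigma$, such that $\Pr[\mathcal E_i]\ge1-12/\sqrt q$ and $\mathcal E_i$ implies that $A_i$ is rich.
\end{claim}

\begin{proof}
Say that $A_i$ \emph{owns} a core if it contains more than half of it. A core has at most one owner, so at most one set owns every core. Since $K-1\ge K/2$, one of the following two cases holds.

\paragraph{At least $K/4$ sets own no core.} Any $\ell$ of these sets contain at least $\ell q^2$ zone variables, and hence meet at least $\ell q$ zones. By Hall's theorem we can give each set $q$ zones that it meets, with no zone given twice. For each set, at least $q/2$ of its zones have the same parity. Keep $K'\ge K/8$ sets for which this parity is the same, and keep only their zones of that parity.

In each zone kept for $A_i$, pick one variable of $A_i$. Given $h_t$, its partner is uniform in a core that $A_i$ does not own, so the pair is cut with probability at least $1/2$. These trials are independent across all kept zones. Let $\mathcal E_i$ be the event that at least $q/8\ge\sqrt q/4$ of the trials of $A_i$ succeed. It fails with probability at most $e^{-q/32}\le12/\sqrt q$.

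\paragraph{At least $K/4$ sets own some core but not all.} For each such set choose $t$ such that it owns exactly one of $V_{t-1}$ and $V_t$. Each $t$ is chosen at most twice. So we can keep $K'\ge K/16$ sets whose chosen indices are distinct and have the same parity. Let $\mathcal E_i$ be the event that $A_i$ cuts at least $\sqrt q/4$ pairs of its zone $U_t$. These events are independent.

Fix $i$ and its index $t$. Call a variable of $U_t$ \emph{misrouted} if it lies in $A_i$ and is sent to the core that $A_i$ does not own, or lies outside $A_i$ and is sent to the core that $A_i$ owns. The positions of the misrouted variables form the symmetric difference of $\{1,\dots,h_t\}$ with a fixed set. Hence two values of $h_t$ that both give fewer than $\sqrt q$ misrouted variables differ by less than $2\sqrt q$. Such a value therefore occurs with probability at most $3/\sqrt q$. Also, $\alpha_{t-1}\alpha_t=0$ with probability at most $1/q$.

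Condition on any other value of $h_t$ and on $\alpha_{t-1}\alpha_t\ne0$. Let $X$ count the misrouted variables whose pair is cut. Each is counted with probability at least $1/2$, so $\E[X]\ge\sqrt q/2$.

For two misrouted variables sent to different cores, the two events are independent. For two sent to the same core, the events ask that their partners lie in the same subset of that core, and the partners are a uniform pair of distinct elements. So all covariances are nonpositive, and $\mathrm{Var}[X]\le\E[X]$. Chebyshev's inequality gives $\Pr[X<\sqrt q/4]\le4/\E[X]\le8/\sqrt q$. In total, $\mathcal E_i$ fails with probability at most $12/\sqrt q$.
\end{proof}

By Claim~\ref{clm:rich} and a union bound, the probability that fewer than $K'/2$ sets are rich is at most
\begin{equation}\label{eq:few}
2^{K'}\big(12/\sqrt q\,\big)^{K'/2}.
\end{equation}

\subsection{Unbalancing the rich sets}

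Fix $\sigma$ for which at least $K'/2$ sets are rich. Put each rich index in a set $I$ independently with probability $1/2$, and let $A_I=\bigcup_{i\in I}A_i$. Given $i\in I$, each pair cut by $A_i$ has its other endpoint outside $A_I$ with probability at least $1/2$. By Markov's inequality, with probability at least $1/3$ this holds for at least a quarter of those pairs.

We can therefore fix $I$, and a subset $J\subseteq I$ with $|J|\ge K'/12$, such that for each $i\in J$ at least $\sqrt q/16$ pairs join $A_i$ to the complement of $A_I$. Fix the orientations of all other pairs. The numbers $\imb(A_i)$ for $i\in J$ are now independent, and each is a constant plus a sum of at least $\sqrt q/16$ uniform signs. Each takes any one value with probability at most $4q^{-1/4}$. Since $\sum_{z\in\mathbb Z}2^{-|z|/2}<6$, we get
\[
\E\big[2^{-|\imb(A_i)|/2}\big]\le24q^{-1/4}\qquad(i\in J).
\]
The factors with $i\notin J$ are at most $1$. Together with~\eqref{eq:few}, this gives, for all large enough $q$,
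\[
\E\Big[\prod_i2^{-|\imb(A_i)|/2}\Big]\le2^{K'}\big(12/\sqrt q\,\big)^{K'/2}+\big(24q^{-1/4}\big)^{K'/12}\le q^{-K'/50}\le q^{-K/800}.
\]
This proves Theorem~\ref{thm:techtree}. \qed

\end{document}
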